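\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\ep}{\varepsilon}
\newcommand{\po}{\mathrm{PO}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title{The smallest hyperbolic 6-manifolds from a 4-cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A rule on the vertices of a $4$-cube is used to construct eight non-isometric
open hyperbolic $6$-manifolds with Euler characteristic $-1$. This gives a short
proof, with no computer calculation, of the theorem of Everitt, Ratcliffe and
Tschantz that the Gauss--Bonnet lower bound for volume is attained in dimension six.
\end{abstract}

\maketitle

\section{Introduction}

A hyperbolic $n$-manifold is a complete Riemannian $n$-manifold of constant
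curvature $-1$. In each dimension there is one of least volume, and a basic
problem is to find it.

For surfaces the least area is $2\pi$, that of the thrice-punctured sphere. In
dimension $3$ the smallest non-compact manifold is Gieseking's \cite{Adams}, and
the figure-eight knot complement is smallest among the non-compact orientable
ones \cite{CM}. In every even dimension the Gauss--Bonnet Theorem makes volume
proportional to the Euler characteristic $\chi$, so a manifold with $|\chi|=1$
is as small as possible. Ratcliffe and Tschantz found such manifolds in
dimension $4$ \cite{RT00}.

In dimension $6$ the volume is $-8\pi^3\chi/15$. After an example of Everitt
with $\chi=-16$ \cite{Everitt}, the value $\chi=-1$ was reached by Everitt,
Ratcliffe and Tschantz \cite{ERT05}. They searched by computer among the
side-pairings of a polytope with $252$ sides and found non-orientable manifolds
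of at least seven isometry types, which they distinguished by computing homology.
Their sequel \cite{ERT12} adds orientable examples, and an algebraic verification
meant to be done by hand. The torsion to be excluded there comes from $72$
vertices and $216$ edges of a right-angled polytope.

In this paper we give a simpler proof of the result of \cite{ERT05}, with eight
isometry types in place of seven.

\begin{theorem}
There are eight pairwise non-isometric, non-compact, non-orientable hyperbolic
$6$-manifolds with $\chi=-1$, and hence with the least possible volume
$8\pi^3/15$. Each is glued from eight copies of a right-angled Coxeter polytope,
is the quotient of $H^6$ by a torsion-free subgroup of minimal index in
$\po_{6,1}\Z$, and has five cusps and finite first homology group.
\end{theorem}

The plan of dividing a manifold with $\chi=-8$ by a free action of $\Z/8$ is
taken from \cite{ERT05}. We describe that manifold by a colouring of the sides of
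the polytope, a standard method \cite{Vesnin,DJ}; for colourings with symmetry see
\cite{FKS}. The new ingredient is an explicit colouring, obtained by retracting
the vertices of a $4$-cube onto an octagon. It reduces the verification to five
bases of $\F_2^4$ and one sum. Existence is proved by the end of \S3, and \S4
treats cusps, isometry types and homology. Our manifolds may well overlap with
those of \cite{ERT05}. We do not recompute the table of homology groups given
there, nor the orientable examples of \cite{ERT12}.

\section{A Coxeter polytope}

Let $L$ be the Lorentzian lattice with orthogonal basis $\ep_0,\dots,\ep_6$, where
$\ep_0\cdot\ep_0=-1$ and $\ep_i\cdot\ep_i=1$ for $i\geq1$. Let $H^6$ be the sheet
through $\ep_0$ of the vectors of norm $-1$ in $L\otimes\R$, and let
$\Gamma=\po_{6,1}\Z$ be the group of automorphisms of $L$ preserving $H^6$. The
$27$ unit vectors
$$
\ep_i,\qquad \ep_0-\ep_i-\ep_j\ \ (i<j),\qquad 2\ep_0-\sum_{k\neq i}\ep_k
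\qquad(i,j,k\in\{1,\dots,6\})
$$
generate $L$. Any two have product $0$ or $-1$, and each has product $-1$ with
$\kappa=3\ep_0-\ep_1-\dots-\ep_6$. Let $P$ be the set of points of $H^6$ having
non-positive product with all of them. We use the following standard facts about
$P$; see \cite{Vinberg,PV}, and the accounts in \cite[\S\S2, 4]{ERT12} and
\cite{IMM}.

\begin{itemize}
\item[(P1)] $P$ is a right-angled polytope of finite volume with $27$ sides,
whose outward normals are the vectors above. We identify each side $S$ with its
normal. Two sides meet in $H^6$ exactly when they are orthogonal, and are then
called \emph{adjacent}. The ideal vertices are the $27$ null vectors
$\xi_S=\kappa-S$.
\item[(P2)] $\Gamma=W\rtimes\Sigma$, where $W$ is generated by the reflections
$r_S$ in the sides and $\Sigma$ is the symmetry group of $P$. The group $\Sigma$
is the Weyl group of type $E_6$, has order $51840$, and is transitive on the sides.
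\item[(P3)] $\chi(W)=1-\frac{27}{2}+\frac{216}{4}-\frac{720}{8}+\frac{1080}{16}
-\frac{648}{32}+\frac{72}{64}=-\frac18$, the numerators being the numbers of faces
of $P$.
\end{itemize}

Call a set of pairwise adjacent sides a \emph{clique}. As for any right-angled
polytope, the defining relations of $W$ say that each $r_S$ is an involution and
that reflections in adjacent sides commute. Every $W$-orbit in $H^6$ meets $P$
exactly once. The sides through a point of $P$ form a clique, and the reflections
in them generate the stabilizer of that point in $W$.

We now name the sides, using the classical partition $27=1+10+16$. Put $a=\ep_6$.
The ten other sides not adjacent to $a$ are
$$
F_i^0=2\ep_0-\sum_{k\neq i}\ep_k,\qquad F_i^1=\ep_0-\ep_i-\ep_6\qquad(1\leq i\leq5).
$$
Each of the remaining sixteen is adjacent to exactly one of $F_i^0,F_i^1$ for
every $i$, and the superscripts form a binary string of length five. The string of
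$\ep_i$ has its only $0$ in place $i$, that of $\ep_0-\ep_i-\ep_j$ has its $1$s in
places $i$ and $j$, and that of $2\ep_0-\ep_1-\dots-\ep_5$ is $00000$. These are
the strings of even weight, and two of them are adjacent when they differ in
exactly two places.

Drop the fifth digit and write $b=F_5^1$, $c=F_5^0$. The sides of $P$ are now
$a,b,c$, the eight \emph{$F$-sides} $F_i^\delta$ with $1\leq i\leq4$, and the
sixteen \emph{words} $x=x_1x_2x_3x_4\in\F_2^4$. A word is \emph{even} or
\emph{odd} according to its weight. The complete list of adjacencies is as follows.

\begin{itemize}
\item Two words are adjacent when they differ in one or two places.
\item $F_i^\delta$ is adjacent to the words with $x_i=\delta$, and to the $F$-sides
with subscript other than $i$.
\item The side $a$ is adjacent to all words, $b$ to the $F$-sides and the odd
words, and $c$ to the $F$-sides and the even words.
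\end{itemize}

We picture the words as the vertices of a $4$-cube and the $F$-sides as its facets.
Two words are \emph{neighbours} if they differ in one place and \emph{antipodal} if
they differ in all four. A \emph{square} is a $2$-face of the cube.

Let $e_1,\dots,e_4$ be the standard basis of $\F_2^4$, with subscripts read
modulo $4$, and let $\rho$ be the linear map $e_i\mapsto e_{i+1}$. The map
$$
g(x)=\rho x+e_1,\qquad\text{that is,}\qquad g(x_1x_2x_3x_4)=(x_4+1)\,x_1x_2x_3,
$$
is a symmetry of the cube of order $8$ that reverses parity. Let it permute the
$F$-sides as it does the facets, fix $a$, and exchange $b$ and $c$. This
permutation of the sides preserves adjacency, hence all inner products, and so
defines an element $g\in\Sigma$. It has five orbits on the sides: $\{a\}$,
$\{b,c\}$, the $F$-sides, and the two orbits $y_j=g^jy_0$ and $z_j=g^jz_0$ of
Table~\ref{orbits}.

\begin{table}[ht]
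\centering
$\begin{array}{c|cccccccc}
j&0&1&2&3&4&5&6&7\\ \hline
y_j&0000&1000&1100&1110&1111&0111&0011&0001\\
z_j&1011&0101&0010&1001&0100&1010&1101&0110
\end{array}$
\medskip
\caption{The two orbits of $g$ on the words}\label{orbits}
\end{table}

The involution $\sigma=g^4$ is the antipodal map of the cube. Thus $\sigma$ fixes
$a,b,c$ and carries every other side to a side disjoint from it.

\section{Constructing the manifolds}

Retract the words onto the octagon $y_0y_1\dots y_7$ by setting
$$
f(y_j)=f(z_j)=y_j.
$$
Then $f$ commutes with $g$. In particular $f(x+1111)=f(x)+1111$.

Let $V=\F_2^4\oplus\F_2^2$, with elements written $(u;p,q)$, and let $U$ be the
subspace $p=q=0$, which we identify with $\F_2^4$. Choose
$\beta\in\{0000,1111,1010,0101\}$, so that $\rho^2\beta=\beta$. Give each side $S$
a \emph{colour} $\lambda(S)\in V$ as follows:
\begin{gather*}
\lambda(x)=\begin{cases}(f(x);1,0)&\text{for $x$ even},\\
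(f(x);0,1)&\text{for $x$ odd},\end{cases}
\qquad\qquad \lambda(F_i^\delta)=(e_{i+1};0,0),\\
\lambda(a)=(0;1,1),\qquad\lambda(b)=(\beta;1,1),\qquad\lambda(c)=(\rho\beta;1,1).
\end{gather*}
The colours span $V$. They satisfy $\lambda(gS)=T\lambda(S)$, where $T$ is the
linear map
$$
T(u;p,q)=(\rho u+(p+q)e_1;\,q,\,p).
$$

\begin{lemma}\label{proper}
The colours of a non-empty clique have non-zero sum.
\end{lemma}

\begin{proof}
Up to a power of $g$, every word is $y_0$ or $z_0$, and every square is
$00{*}{*}$, $01{*}{*}$ or $0{*}0{*}$. The first two rows of Table~\ref{bases} give
the values of $f$ on the neighbours of $y_0$ and $z_0$. The other rows give, for
each of the three squares, the sums of $f$ over its two diagonals, followed by the
colours of the two $F$-sides containing it. In every row, the four vectors in the
last column form a basis of $\F_2^4$.

\begin{table}[ht]
\centering
$\begin{array}{c|c|c}
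&\text{words}&\text{basis}\\ \hline
y_0&1000,\ 0100,\ 0010,\ 0001&1000,\ 1111,\ 1100,\ 0001\\
z_0&0011,\ 1111,\ 1001,\ 1010&0011,\ 1111,\ 1110,\ 0111\\ \hline
00{*}{*}&\{0000,0011\},\ \{0001,0010\}&0011,\ 1101,\ 0100,\ 0010\\
01{*}{*}&\{0101,0110\},\ \{0100,0111\}&1001,\ 1000,\ 0100,\ 0010\\
0{*}0{*}&\{0000,0101\},\ \{0001,0100\}&1000,\ 1110,\ 0100,\ 0001
\end{array}$
\medskip
\caption{Five bases of $\F_2^4$}\label{bases}
\end{table}

We also need the sum of $f$ over the odd words with $x_1=0$:
\begin{equation}\label{sum}
f(0001)+f(0010)+f(0100)+f(0111)=0001+1100+1111+0111=0101.
\end{equation}
Four pairwise adjacent odd words consist of one word from each odd antipodal pair,
and replacing a word by its antipode adds $1111$ to the sum. So $f$ sums to $0101$
or $1010$ over any four such words. Applying $g$ gives the same for even words.

Now suppose that the colours of a non-empty clique $J$ sum to zero. Let $J$ contain
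$m_0$ even words, $m_1$ odd words, and $m$ of the sides $a,b,c$. Then
$m_0,m_1\leq4$ and $m\leq1$, and the coordinates $p,q$ give
$m_0\equiv m_1\equiv m\pmod2$. Every even word in $J$ is a neighbour of every odd
one, and two vertices of a cube have at most two common neighbours. Hence if one of
$m_0,m_1$ exceeds $2$, the other is at most $1$. This leaves four cases.

\emph{Both $m_0$ and $m_1$ are odd.} Then $J$ contains $a$, since neither $b$ nor
$c$ is adjacent to words of both parities. So $J$ has no $F$-side, and consists of
$a$, one word, and some of its neighbours. We may take that word to be $y_0$ or
$z_0$, where $f$ vanishes. This contradicts the first two rows of the table.

\emph{$(m_0,m_1)=(2,0)$, $(0,2)$ or $(2,2)$.} The words of $J$ form one or both
diagonals of a square, and any $F$-side in $J$ contains that square. This
contradicts the last three rows.

\emph{$(m_0,m_1)=(4,0)$ or $(0,4)$.} The four words lie in no square, so $J$ has at
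most one $F$-side. Its colour cannot cancel $0101$ or $1010$.

\emph{$(m_0,m_1)=(0,0)$.} Then $J$ consists of $F$-sides with distinct subscripts,
and their colours are independent.
\end{proof}

The colouring defines a surjective homomorphism $\lambda\colon W\to V$ with
$r_S\mapsto\lambda(S)$. Let $K$ be its kernel. Letting $g$ act on $V$ by $T$, we
extend $\lambda$ to a surjection
$$
W\rtimes\langle g\rangle\longrightarrow V\rtimes\langle g\rangle,\qquad
wg^j\longmapsto(\lambda(w),g^j).
$$
Choose $\tau\in\{\lambda(y_0),\lambda(z_0)\}$. Since $y_0+y_1+y_2+y_3=1010$, either
choice gives
$$
(\tau,g)^4=(\tau+T\tau+T^2\tau+T^3\tau,\ \sigma)=((1010;0,0),\ \sigma).
$$
The map $T^4$ fixes $U$ pointwise and adds $(1111;0,0)$ to the colour of every
word. Hence $(\tau,g)$ has order $8$, and the $V$-conjugates of its fourth power are
\begin{equation}\label{conj}
((1010;0,0),\sigma)\qquad\text{and}\qquad((0101;0,0),\sigma).
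\end{equation}
Let $G=G(\beta,\tau)$ be the preimage in $W\rtimes\langle g\rangle$ of the cyclic
group generated by $(\tau,g)$. It has index $64$, and $G\cap W=K$.

\begin{lemma}\label{free}
The group $G$ is torsion-free.
\end{lemma}

\begin{proof}
An element of prime order in $G$ fixes a point of $H^6$, so it has a $W$-conjugate
$\gamma$ fixing a point $o\in P$. The image of $\gamma$ in
$V\rtimes\langle g\rangle$ is either trivial or one of the elements (\ref{conj}).

In the first case $\gamma\in K$ is the product of the reflections in a non-empty
clique, contrary to Lemma~\ref{proper}.

In the second case $\gamma=w\sigma$ with $w\in W$. The points $\sigma o$ and
$o=w\sigma o$ both lie in $P$, so $\sigma o=o$ and $w$ fixes $o$. A side containing
$o$ therefore meets its image under $\sigma$, and must be one of the disjoint sides
$a,b,c$. Thus $w\in\{1,r_a,r_b,r_c\}$. Then $\lambda(w)$ is zero or lies outside
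$U$, contrary to (\ref{conj}).
\end{proof}

So $M=M(\beta,\tau)=H^6/G$ is a non-compact hyperbolic manifold of finite volume, and
$$
\chi(M)=64\cdot\frac{\chi(W)}{8}=-1.
$$
It is non-orientable, because $G$ contains the product of three reflections
$r_ar_{y_0}r_{z_0}$. Being torsion-free, $G$ acts freely on the tiles $wP$, so the
$64$ tiles of $H^6/K$ descend to eight tiles of $M$. Finally,
$\chi(\Gamma)=-1/414720$ by (P2) and (P3). A torsion-free subgroup of finite index
has integral Euler characteristic, so its index is a multiple of
$414720=[\Gamma:G]$. The index of $G$ is therefore minimal.

\section{Distinguishing the manifolds}

There are four choices of $\beta$ and two of $\tau$. The three lemmas below
complete the proof of the Theorem.

\begin{lemma}\label{cusps}
$M$ has five cusps, one for each orbit of $g$ on the ideal vertices of $P$.
\end{lemma}

\begin{proof}
The sides through $\xi_S$ are the ten sides disjoint from $S$. Let $V_S$ be the
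span of their colours. The cusps of $H^6/K$ over $\xi_S$ correspond to the cosets
of $V_S$ in $V$.

If $S$ is a word, the ten sides include four $F$-sides whose colours span $U$, and
words of both parities. If $S=b$, they include $a$ and the even words, on which $f$
takes all the values $y_j$. If $S=F_1^1$, they include the words with $x_1=0$.
These are of both parities, and the diagonal sums $0011,1101,1001,1000$ in
Table~\ref{bases} span $U$. In each case $V_S=V$, so by symmetry $V_S=V$ for all
$S\neq a$.

The subspace $V_a$ is the hyperplane $p+q=0$. Its two cosets are exchanged by
$(\tau,g)$, which acts on $V$ by $v\mapsto\tau+Tv$.
\end{proof}

\begin{lemma}
The eight manifolds $M(\beta,\tau)$ are pairwise non-isometric.
\end{lemma}

\begin{proof}
Let $G$ and $G'$ be two of the groups, and let $\phi$ be an isometry of $H^6$,
viewed as a linear map, with $\phi G\phi^{-1}=G'$.

\emph{First, $\phi\in\Gamma$.} Let $N$ be the set of $W$-images of the vectors
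$\xi_S$. It has one vector for each parabolic fixed point of $\Gamma$, so for
$\xi\in N$ we have $\phi\xi=\mu_\xi\xi'$ with $\xi'\in N$ and $\mu_\xi>0$. Products
of distinct vectors of $N$ are non-zero integers, so $\mu_\xi\mu_\eta$ is rational
for $\xi\neq\eta$. Using three vectors, we see that $\mu_\xi^2$ is rational.

For small $t$, the horoballs $B(\xi,t)=\{o\in H^6:-o\cdot\xi<t\}$ with $\xi\in N$
cut from $P$ twenty-seven congruent pieces, each of volume $\nu t^5$ for a constant
$\nu$. By Lemma~\ref{cusps}, the cusp belonging to a $g$-orbit of size
$k\in\{1,2,8\}$ consists of $8k$ such pieces. Since $\phi$ carries $B(\xi,t)$ to
$B(\xi',t/\mu_\xi)$, comparing volumes gives $\mu_\xi^5=k'/k$ with
$k,k'\in\{1,2,8\}$. Thus $\mu_\xi$ is rational. The only rational fifth power among
these ratios is $1$, so $\phi$ preserves $N$.

The differences $\xi_S-\xi_{S'}$ generate $L\cap\kappa^\perp$, and
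$\xi_S\cdot\kappa=-2$. As $\ell\cdot\ell\equiv\ell\cdot\kappa\pmod 2$ for all
$\ell\in L$, it follows that $N$ generates the lattice of vectors of even norm in
$L$. Its dual is $L\cup(L+\kappa/2)$, in which $L$ is the set of vectors of
integral norm. Hence $\phi$ preserves $L$.

\emph{Next, $\phi\in W\rtimes\langle g\rangle$.} Write $\phi=wh$ with $w\in W$ and
$h\in\Sigma$. Then $hKh^{-1}=K'$ and $h$ normalizes $\langle g\rangle$. So $h$
preserves the short orbits $\{a\}$ and $\{b,c\}$, permutes the $F$-sides, and acts
as a symmetry of the cube. Let $\pi$ be the permutation it induces on the four
coordinate directions.

Mark an edge $xx'$ of the cube with $j$ if $r_xr_{x'}r_ar_{F_j^\delta}\in K$, that
is, if $f(x)+f(x')=e_{j+1}$. The marking is the same for $K$ and $K'$, so $h$
carries edges marked $j$ to edges marked $\pi(j)$. By the first two rows of
Table~\ref{bases}, the marked edges are exactly those of the octagon
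$y_0\dots y_7$, and such an edge in direction $i$ is marked $i-1$. Hence $h$
preserves the octagon and $\pi(i-1)=\pi(i)-1$, so $\pi$ is a cyclic shift. After
multiplying by a power of $g$, we may assume that $h$ fixes $y_0$. Then $\pi$
preserves the directions $\{1,4\}$ of the marked edges at $y_0$. So $\pi$ is
trivial, and so is $h$.

\emph{Finally, the parameters agree.} As $K$ is normal in
$W\rtimes\langle g\rangle$, we have $K=K'$. The kernel determines $\beta$, since it
records which of $\lambda(F_1^0),\dots,\lambda(F_4^0)$ add up to
$\lambda(a)+\lambda(b)$. Thus $\beta=\beta'$. The elements $(\tau,g)$ and
$(\tau',g)$ are then conjugate in $V\rtimes\langle g\rangle$, so $\tau+\tau'$ lies
in the image of $1+T$. Any vector $(u;1,1)$ in this image has $u$ of odd weight,
whereas $\lambda(y_0)+\lambda(z_0)=(0;1,1)$. Hence $\tau=\tau'$.
\end{proof}

The last proof uses the degree one case of a known formula for the cohomology of
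coloured manifolds \cite{CP}. We derive what is needed.

\begin{lemma}
The group $H_1(M;\Z)$ is finite.
\end{lemma}

\begin{proof}
For a linear functional $\omega$ on $V$, let $\R_\omega$ be $\R$ with $w\in W$
acting by the sign $(-1)^{\omega(\lambda(w))}$. Shapiro's lemma gives
$$
\Hom(K,\R)=\bigoplus_\omega H^1(W,\R_\omega),
$$
and conjugation by $w$ acts on each summand by the corresponding sign. Call the set
of sides $S$ with $\omega(\lambda(S))=1$ the \emph{support} of $\omega$. By the
relations of $W$, a cocycle vanishes on $r_S$ for $S$ outside the support, and
takes equal values on adjacent sides of the support. It is a coboundary if it is
constant on the support. So the summand vanishes when the support is empty or is
connected under adjacency.

Suppose that $\omega$ is non-zero on $U$. Its support contains $F_i^0$ and $F_i^1$
for some $i$, and by symmetry we may take $i=1$. Every other side except $a$ is
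adjacent to one of these two. Also $a$ is adjacent to some word in the support,
because the colours of the words span $V$, as seen in Lemma~\ref{cusps}. So the
support is connected once $F_1^0$ is joined to $F_1^1$ within it. Any further
$F$-side in the support joins them. If there is none, then $\omega(u;0,0)=u_2$, and
the support contains exactly one word from each antipodal pair. Its four odd words
are pairwise adjacent, and $\omega$ vanishes on the sum of their colours. If they
all had the same first digit, that sum would be $(0101;0,0)$ by (\ref{sum}), on
which $\omega=1$. So both first digits occur, and these words join $F_1^0$ to
$F_1^1$.

There remain the functionals $p+q$, $p$ and $q$. The support of $p+q$ is the set of
all words, which is connected. The support of $p$ consists of $a,b,c$ and the even
words, and its components are $\{b\}$ and the rest. Every class in this summand is
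thus represented by a cocycle vanishing on all generators except $r_b$, and is
fixed by $g^2$. The same holds for $q$, with $c$ in place of $b$.

Now $G$ contains an element $wg^2$ with $\lambda(w)=\tau+T\tau$, and both $p$ and
$q$ equal $1$ on this vector. This element acts on $\Hom(K,\R)$ as $-1$. Every
homomorphism $G\to\R$ therefore vanishes on $K$, and hence on $G$. Since $G$ is
finitely generated, its abelianization is finite.
\end{proof}

\end{document}
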